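\documentclass[a4paper,UKenglish]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\spnewtheorem{obs}{Observation}{\bfseries}{\itshape}
\newcommand{\bu}{{\bullet}}
\newcommand{\CC}{\mathcal C}
\newcommand{\BB}{\mathcal B}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\defproblem}[3]{\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Finding Maximum Cliques without the Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Spinrad's $k$-clique-extendible ($k$-C-E) graphs generalize comparability graphs. A maximum clique of such a graph can be found in time $n^{O(k)}$ from a $k$-C-E ordering, but Francis, Neogi and Raman showed that finding the ordering is NP-hard for every $k\ge3$. We prove that the ordering is not needed. Given only the adjacency matrix of an arbitrary graph, our algorithm takes time $n^{O(k)}$ and either returns a maximum weight clique or correctly reports that the graph is not $k$-C-E. This solves an open problem of Spinrad, and the exponent is optimal up to a constant factor under the Exponential Time Hypothesis. As a consequence, a maximum clique of the visibility graph of a simple polygon can be found in polynomial time from the graph alone, which was also open.

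We then treat every class defined by one forbidden induced ordered subgraph. Either the maximum weight clique problem is NP-hard on the class even with the ordering, or it can be solved in quasi-polynomial time without it. In particular, a maximum weight independent set of an outerstring graph can be found in time $n^{O(\log^3 n)}$ with no representation and no ordering. For interval filament graphs and polygon-circle graphs, whose recognition is also NP-hard, we obtain polynomial time.
\end{abstract}

\section{Introduction and Motivation}

In a comparability graph, a maximum clique is found in two steps: compute a transitive orientation, and take a longest directed path~\cite{golumbic}. Spinrad~\cite{spinrad} identified a weaker form of transitivity under which the second step can still be done by dynamic programming.

\begin{definition}[$k$-C-E ordering, Spinrad~\cite{spinrad}]
Let $k\ge2$. An ordering of the vertices of a graph is \emph{$k$-clique-extendible} ($k$-C-E) if two vertices are adjacent whenever they have $k-1$ pairwise adjacent common neighbours lying between them. A graph is $k$-C-E if it has such an ordering.
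\end{definition}

The $2$-C-E graphs are the comparability graphs. The case $k=3$ arose from visibility graphs of simple polygons, and larger values arise in models of preference~\cite{hamburger}. With a $k$-C-E ordering at hand, a maximum clique can be found in time $n^{O(k)}$~\cite{spinrad,hamburger}. The first step, however, does not generalize: Francis, Neogi and Raman~\cite{fnr} proved that recognizing $k$-C-E graphs is NP-hard for each $k\ge3$.

This leaves the question behind the recognition problem. Can a maximum clique of a $k$-C-E graph be found in polynomial time from the adjacency matrix? It was raised in~\cite{spinrad} and again in~\cite{fnr}. The same question for visibility graphs is Open Problem~38 in the survey of Ghosh and Goswami~\cite{survey}; the algorithms in~\cite{gsbg,davies} need the order of the vertices along the boundary. The best previous bound we know for $k$-C-E graphs is $n^{O(k\log^2n)}$. It follows from the independent set algorithm of Bergougnoux, Korhonen and Razgon~\cite{bkr}, since the complement of a $k$-C-E graph has sim-width less than $k$.

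We answer both questions positively (Theorems~\ref{thm:main} and~\ref{thm:vis}). Our algorithms are \emph{robust} in the sense of Raghavan and Spinrad~\cite{robust}: they may be run on any graph, and any solution they return is optimal. This matters because membership in the class cannot be tested beforehand. The running time for $k$-C-E graphs is $n^{O(k)}$. Under the Exponential Time Hypothesis, time $f(k)n^{o(k)}$ is impossible even when the ordering is supplied~\cite{fnr}.

A $k$-C-E ordering is one that avoids a particular induced ordered subgraph, and one may forbid any other instead. Bieli\'nski, Piecyk and Rz\k{a}\.zewski~\cite{bpr} recently classified all these problems, stated for independent sets and with the ordering given, into quasi-polynomial and NP-hard cases. We remove the ordering from the input in all of their tractable cases, and their polynomial cases stay polynomial (Theorem~\ref{thm:dich}). One of the cases contains the outerstring graphs. For these, the algorithm of Keil et al.~\cite{keil} is polynomial in the size of a representation, which may have to be exponential~\cite{biedl}.

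Finally we consider Gavril's interval filament graphs~\cite{gavril}. They include the complements of comparability graphs as well as the chordal, circle and polygon-circle graphs. A maximum weight independent set can be computed quickly from a model~\cite{gavril,bestward}, but recognition is NP-hard for both interval filament and polygon-circle graphs~\cite{pergel}. We give a robust polynomial time algorithm (Theorem~\ref{thm:fil}). To our knowledge, no polynomial algorithm without the model was known for either class.
\medskip

\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:basic} contains two simple tools. Section~\ref{sec:main} proves the results on $k$-C-E graphs and visibility graphs. Arbitrary forbidden ordered subgraphs are treated in Section~\ref{sec:patterns}, and filament graphs in Section~\ref{sec:fil}. Section~\ref{sec:concl} describes what remains open.

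\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and vertices carry positive integer weights $w$. Running times omit a factor polynomial in the length of the weights. Logarithms are binary.

We look for a clique of $G$ as an independent set of its complement $H$. Adjacency and components refer to $H$ unless we say otherwise. We identify a vertex set with the subgraph of $H$ that it induces. The set $N[X]$ consists of $X$ and all neighbours of its vertices, and $X+v$ and $X-v$ stand for $X\cup\{v\}$ and $X\setminus\{v\}$.

\begin{definition}[Robust algorithm~\cite{robust}]
A \emph{robust algorithm} for a class $\CC$ takes an arbitrary weighted graph and either returns a maximum weight independent set or \emph{rejects}. It never rejects a member of $\CC$. Its time bound must hold on all inputs. Robust algorithms for maximum weight clique are defined in the same way.
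\end{definition}

\begin{definition}[Pattern]
A \emph{pattern} $F$ is a graph with an ordering of its vertices. An ordering of $V(H)$ is \emph{$F$-free} if no induced subgraph of $H$, with the inherited ordering, is isomorphic to $F$. The class of graphs that have an $F$-free ordering is denoted by $\CC(F)$.
\end{definition}

The class $\CC(F)$ is closed under induced subgraphs. If $F'$ is an induced subpattern of $F$, then $\CC(F')\subseteq\CC(F)$, so a robust algorithm for $\CC(F)$ is also one for $\CC(F')$.

We write patterns of maximum degree at most one as words. The two occurrences of a letter are the ends of an edge, and $\bu^j$ denotes $j$ consecutive isolated vertices. Thus $G$ is $k$-C-E if and only if $H\in\CC(a\bu^{k-1}a)$. For any pattern $F$, the patterns $\bu F$ and $F\bu$ are obtained by adding an isolated first or last vertex.

A \emph{cut} $(L,R)$ of an ordering is a partition into a prefix $L$ and a suffix $R$, called its \emph{sides}. Either side may be empty.

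\section{Basic Results}\label{sec:basic}

The following is the only property of $k$-C-E orderings that we use.

\begin{obs}\label{obs:jump}
Fix an $a\bu^{k-1}a$-free ordering of $H$, and let $U$ be an independent set. If $x$ and $y$ are joined by a path with $\ell$ edges that avoids $N[U]$, then at most $\ell(k-2)$ vertices of $U$ lie between $x$ and $y$.
\end{obs}
\begin{proof}
Each such vertex lies between the ends of some edge of the path. An edge of the path with $k-1$ vertices of $U$ between its ends would form the forbidden pattern. \qed
\end{proof}

When the ordering is given, an isolated first or last vertex of a pattern is easy to handle~\cite{bpr}. Without the ordering we use a greedy elimination, as Raghavan and Spinrad~\cite{robust} do for unit disk graphs. The subroutine is called on graphs outside its class, so it has to be robust.

\begin{lemma}\label{lem:pad}
If $\CC(F)$ has a robust algorithm with non-decreasing time bound $T(n)$, then $\CC(\bu F)$ and $\CC(F\bu)$ have robust algorithms running in time $n^{O(1)}T(n)$.
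\end{lemma}
\begin{proof}
Start with $W=V(H)$. While $W\neq\emptyset$, run the given algorithm on $W\setminus N[v]$ for every $v\in W$. If all runs reject, then reject. Otherwise choose a vertex $v$ whose run returned a set $I_v$, record $I_v+v$, and delete $v$ from $W$. At the end, return the heaviest recorded set.

Let $I$ be a non-empty independent set, and let $v$ be the first of its vertices to be deleted. At that moment $I-v\subseteq W\setminus N[v]$, so $w(I_v+v)\ge w(I)$. Hence a returned set is optimal.

Suppose that $H$ has a $\bu F$-free ordering. If $v$ is the first vertex of $W$ in this ordering, then the ordering is $F$-free on $W\setminus N[v]$. So some run succeeds in every round. For $F\bu$, use the last vertex of $W$. \qed
\end{proof}

\section{Finding a Clique without a $k$-C-E Ordering}\label{sec:main}

This section solves the following problem in time $n^{O(k)}$.

\defproblem{Robust $k$-C-E Clique}{A weighted graph $G$ and an integer $k\ge2$}{Return a maximum weight clique of $G$, or correctly report that $G$ is not $k$-C-E.}

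We use dynamic programming over the components left by deleting the neighbourhood of a few independent vertices. Broersma et al.~\cite{bkkm} used such subproblems for graphs without asteroidal triples. For $k\ge3$, fixing one more vertex of the solution may lead to a subproblem that is no longer of this form. We show that every maximal independent set contains a small subset that does lead to subproblems of this form. Moreover, this fact has a derivation involving only small sets, much like a resolution proof of bounded width. The algorithm finds the derivation by exhaustive search, and the ordering is used only to prove that it exists.

\subsection{The algorithm and its analysis}

Let $H$ be the complement of $G$, and put
\[ s=k-2,\qquad h=3s+1. \]
A set is \emph{small} if it is independent and has at most $2h$ vertices. A \emph{block} is a component of $V(H)\setminus N[S]$ for some small set $S$. In particular, the components of $H$ are blocks. A small set $U$ \emph{splits} a block $D$ if $\emptyset\ne U\subseteq D$ and every component of $D\setminus N[U]$ is a block.
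\medskip

\noindent\textbf{The Test.} For each block $D$ separately, we mark small sets $U\subseteq D$ by the following rules, until no further set can be marked.
\begin{description}
\item[(M1)] Mark $U$ if it splits $D$.
\item[(M2)] Mark $U$ if there is a vertex $d\in D\setminus N[U]$ such that, for every $x\in (D\cap N[d])\setminus N[U]$, the set $U+x$ contains a marked set.
\end{description}
The block \emph{passes} if the empty set gets marked. The next lemma holds for all graphs.

\begin{lemma}\label{lem:sound}
If a block $D$ passes, then every maximal independent set of $D$ contains a set that splits $D$.
\end{lemma}
\begin{proof}
Let $I$ be a maximal independent set of $D$. It has a marked subset, namely $\emptyset$. Let $U$ be the subset of $I$ that was marked first, and suppose that it was marked by (M2) with the vertex $d$. By maximality, $I$ contains some $x\in D\cap N[d]$. We have $x\notin U$ because $d\notin N[U]$, and $x$ has no neighbour in $U$ because $I$ is independent. So $U+x\subseteq I$ contains a set that was marked before $U$, a contradiction. Hence $U$ was marked by (M1). \qed
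\end{proof}

\noindent\textbf{Windows.} For the next two lemmas, assume that $G$ is $k$-C-E and fix an $a\bu^{k-1}a$-free ordering of $H$. Let $D$ be a component of $V(H)\setminus N[S]$, where $S$ is small. Choose a cut $(L,R)$ with at most $h$ vertices of $S$ on each side.

A \emph{window} is an independent set $U\subseteq D$ with at most $h$ vertices on each side. Every window is small. For a vertex $v$ and a set $U$, let $\delta_U(v)$ be the number of vertices of $U$ that are on the same side as $v$ and strictly nearer to the cut.

\begin{lemma}\label{lem:split}
Let $U$ be a window such that $\delta_U(d)\ge 2s+1$ for all $d\in D\setminus N[U]$. Then $U$ splits $D$.
\end{lemma}
\begin{proof}
As $D\ne\emptyset$, the hypothesis forces $U\neq\emptyset$. Let $C$ be a component of $D\setminus N[U]$. It is also a component of $V(H)\setminus N[S\cup U]$. An edge of $C$ across the cut would have at least $4s+2$ vertices of $U$ between its ends, contrary to Observation~\ref{obs:jump}. So $C$ lies on one side, and by symmetry we may assume $C\subseteq L$.

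The set $S\cup U$ is independent, since $U\subseteq D$. Hence $S'=(S\cup U)\cap L$ is small. We show that $C$ is a component of $V(H)\setminus N[S']$, and therefore a block.

The set $C$ is connected and avoids $N[S']$. Suppose that some $y\notin C\cup N[S']$ has a neighbour $d\in C$. Then $y\in N[S\cup U]$. Also $y\notin S\cup U$, because $d$ has no neighbour in this set. So $y$ has a neighbour $z\in S\cup U$, and $z\in R$ since $y\notin N[S']$. The path $d,y,z$ avoids $N[S']$. By Observation~\ref{obs:jump}, at most $2s$ vertices of $S'$ lie between $d$ and $z$. But the $\delta_U(d)\ge2s+1$ vertices of $U\cap L$ that follow $d$ all lie between $d$ and $z$, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:complete}
The block $D$ passes.
\end{lemma}
\begin{proof}
We show that all windows get marked; the empty set is one of them. Give each vertex $v$ the \emph{score} $n-\delta_{V(H)}(v)$. Scores are positive, and on each side they increase strictly towards the cut. Suppose that some window is unmarked when the test ends, and let $U$ be such a window of largest total score.

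Since (M1) does not apply to $U$, Lemma~\ref{lem:split} gives a vertex $d\in D\setminus N[U]$ with $\delta_U(d)\le2s$. Consider any $x\in(D\cap N[d])\setminus N[U]$. A vertex counted by $\delta_U(x)$ is either counted by $\delta_U(d)$ or lies between $x$ and $d$. Hence Observation~\ref{obs:jump} gives
\[ \delta_U(x)\le 2s+s=h-1. \]
If $U$ has fewer than $h$ vertices on the side of $x$, let $U'=U+x$. Otherwise some $u\in U$ on that side is farther from the cut than $x$, and we let $U'=U+x-u$. In both cases $U'$ is a window of larger score than $U$, so it is marked, and $U'\subseteq U+x$. As $x$ was arbitrary, (M2) applies to $U$, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:main}
\textsc{Robust $k$-C-E Clique} can be solved in time $n^{O(k)}$.
\end{theorem}
\begin{proof}
List all blocks and run the test on each. If one of them does not pass, reject. By Lemma~\ref{lem:complete}, this happens only if $G$ is not $k$-C-E.

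Otherwise process the blocks by increasing size. For a block $D$, let $I(D)$ be the heaviest of the sets
\[ U\ \cup\bigcup_{C\text{ a component of }D\setminus N[U]} I(C), \]
where $U$ ranges over the sets that split $D$. Each $C$ here is a smaller block, and each of these sets is an independent subset of $D$.

We claim that $I(D)$ is a maximum weight independent set of $D$. Let $I$ be such a set. It is maximal because weights are positive, so by Lemma~\ref{lem:sound} it contains a set $U$ that splits $D$. We have $I\setminus U\subseteq D\setminus N[U]$, and by induction $w(I\cap C)\le w(I(C))$ for each component $C$. Thus $w(I)\le w(I(D))$, as claimed. We return the union of the sets $I(D)$ over the components $D$ of $H$.

There are at most $(n+1)^{2h}$ small sets and at most $n(n+1)^{2h}$ blocks. The whole computation is polynomial in these two numbers, and $2h=6k-10$. \qed
\end{proof}

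\noindent\textbf{Remark (1)} The test does not depend on the weights. For fixed $k$, the graphs that are not rejected therefore form a class that contains the $k$-C-E graphs, can be recognized in polynomial time, and has a polynomial time maximum weight clique algorithm.
\medskip

\noindent\textbf{Remark (2)} The value of $k$ need not be known. Trying $k=2,3,\dots$ solves any instance $G$ in time $n^{O(k^*)}$, where $k^*$ is the least $k$ for which $G$ is $k$-C-E.

\subsection{Visibility graphs}

The \emph{visibility graph} of a simple polygon has the corners of the polygon as its vertices. Two corners are adjacent if the segment between them avoids the exterior. Any two corners divide the boundary into two chains, and we regard both corners as belonging to each chain. We use the classical blocking vertex condition.

\begin{lemma}[Ghosh~\cite{ghosh}]\label{lem:ghosh}
Let $a,d$ be non-adjacent vertices of the visibility graph of a simple polygon. Then one of the two chains between $a$ and $d$ contains a vertex $p\notin\{a,d\}$ such that no edge joins a vertex before $p$ on this chain to a vertex after $p$ on this chain.
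\end{lemma}

\begin{theorem}\label{thm:vis}
There is a robust polynomial time algorithm for maximum weight clique in visibility graphs of simple polygons and in their induced subgraphs.
\end{theorem}
\begin{proof}
Order a visibility graph $G$ along the boundary, starting anywhere. Suppose that six vertices $u<a<b<c<d<v$ are pairwise adjacent in $G$, except for the pair $a,d$. On the chain through $a,b,c,d$, every inner vertex lies strictly between the ends of the edge $ac$ or of the edge $bd$. On the chain through $d,v,u,a$, the same holds with the edges $du$ and $va$. This contradicts Lemma~\ref{lem:ghosh}.

So the complement of $G$ belongs to $\CC(\bu a\bu^2a\bu)$. Apply Lemma~\ref{lem:pad} twice to the case $k=3$ of Theorem~\ref{thm:main}. \qed
\end{proof}

This six-vertex configuration is also among the obstructions that Davies et al.~\cite{davies} establish for curve pseudo-visibility graphs, with no general position assumption. The theorem therefore holds for that larger class too.

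\section{Forbidding an Arbitrary Pattern}\label{sec:patterns}

A pattern is of the \emph{first kind} if, for some $k\ge1$, it is an induced subpattern of $\bu^kF\bu^k$, where $F$ is $a\bu^ka$ or one of the three orderings of the three-vertex path. It is of the \emph{second kind} if the same holds with $F=aa\bu^kbb$ or $F=a\bu^kb\bu^ka\bu^kb$.

\begin{lemma}[Bieli\'nski, Piecyk and Rz\k{a}\.zewski~\cite{bpr}]\label{lem:bpr}
Consider maximum weight independent set on graphs given together with an $F$-free ordering. The problem is solvable in polynomial time if $F$ is of the first kind, and in quasi-polynomial time if $F$ is of the second kind. For every other pattern $F$ it is NP-hard.
\end{lemma}

The case of two nested edges, open in the first version of~\cite{bpr}, is shown to be NP-hard in the revised version.

For patterns of the second kind we proceed in two steps. We first describe a type of branching that can be found greedily whenever it exists. We then use the unknown ordering to show that it exists.

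\subsection{Finding a good branching}

Let $\BB_0$ be the class of bipartite graphs, including the empty graph. For $d\ge1$, let $\BB_d$ be the smallest class that contains $\BB_{d-1}$, is closed under disjoint unions, and contains every graph $H$ that has a vertex $v$ with
\[ H-v\in\BB_d\quad\text{and}\quad H\setminus N[v]\in\BB_{d-1}. \]
This is the neighbor-depth hierarchy of~\cite{bkr} with bipartite graphs as the base case. The next lemma adapts their algorithm.

\begin{lemma}\label{lem:depth}
The class $\BB_d$ has a robust algorithm running in time $n^{O(d+1)}$.
\end{lemma}
\begin{proof}
First, $\BB_d$ is closed under induced subgraphs. This follows by induction on $d$ and then on the number of vertices, and only the last rule needs comment. Let $H'$ be an induced subgraph of $H$. If $v\notin H'$, then $H'$ is an induced subgraph of $H-v$. If $v\in H'$, then the rule applies to $H'$ with the same vertex $v$.

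The algorithm $A_0$ rejects non-bipartite graphs and solves bipartite ones by a minimum cut computation. For $d\ge1$, the algorithm $A_d$ treats the components of its input separately. On a connected graph $H$, it runs $A_{d-1}$ on $H\setminus N[v]$ for every $v$, and rejects if all these runs reject. Otherwise it chooses one $v$ whose run returned a set $I_v$, and calls $A_d$ on $H-v$. If this call rejects, so does $A_d$. If not, it returns the heavier of the result and $I_v+v$.

A returned set is clearly optimal. A connected graph $H\in\BB_d$ either lies in $\BB_{d-1}$ or arises from the last rule. In both cases $H\setminus N[v]\in\BB_{d-1}$ for some $v$. Moreover $H-v\in\BB_d$ for whichever $v$ is chosen. So members of $\BB_d$ are not rejected. Each connected call deletes a vertex, so $A_d$ makes at most $n^2$ calls to $A_{d-1}$ in total. \qed
\end{proof}

\subsection{Existence of a good branching}

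To \emph{branch} on a vertex $v$ is to replace the current graph $H'$ by the two cases $H'-v$ and $H'\setminus N[v]$. In the second case we say that $v$ is \emph{taken}. The taken vertices form an independent set with no neighbour in the current graph.

A property can be \emph{reached at cost $c$} if there is a finite branching tree in which every leaf has the property and at most $c$ vertices are taken on each path from the root. By induction on the tree, if membership in $\BB_d$ can be reached from $H$ at cost $c$, then $H\in\BB_{d+c}$.

Two edges \emph{touch} if they share an end or are joined by an edge. Halving arguments like the next one are standard in quasi-polynomial algorithms for independent set; see~\cite{gl,bkr,bpr}. What matters here is that the ordering will serve only to select the vertices to branch on.

\begin{obs}\label{obs:touch}
Suppose that every edge in a set $E_1$ touches every edge in a set $E_2$. At cost $2\log n$ we can reach a graph in which no edge of $E_1$ survives or no edge of $E_2$ survives.
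\end{obs}
\begin{proof}
While both sets have surviving edges, choose a surviving edge $xy\in E_1$. One of $N[x]$ and $N[y]$, say $N[x]$, meets at least half of the surviving edges of $E_2$. Branch on $x$. Each taken vertex at least halves the number of surviving edges of $E_2$, and initially $|E_2|\le n^2/2$. \qed
\end{proof}

To \emph{scan} a sequence $A$ of vertices is to branch repeatedly on its first surviving vertex, until $k$ vertices have been taken or $A$ is exhausted. This costs at most $k$. Afterwards, either no vertex of $A$ survives, or $k$ taken vertices of $A$ precede all the survivors in $A$.

\begin{lemma}\label{lem:aabb}
Every $n$-vertex graph in $\CC(aa\bu^kbb)$ belongs to $\BB_d$ for some $d=O((k+\log n)\log n)$.
\end{lemma}
\begin{proof}
Fix an ordering that avoids the pattern, and consider any cut. After we scan its right side, every surviving edge within the left side touches every surviving edge within the right side. Otherwise two such edges and the $k$ taken vertices would form the pattern. So by Observation~\ref{obs:touch} we can make one of the two sides independent, at total cost $k+2\log n$.

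We maintain a partition of the current graph into consecutive intervals $L,M,R$, with $L$ and $R$ independent. Initially $M$ is everything. While $|M|\ge2$, divide $M$ into two halves $M_1,M_2$, in this order, and apply the previous paragraph to the cut $(L\cup M_1,M_2\cup R)$. According to the outcome, move $M_1$ into $L$ or $M_2$ into $R$. After at most $\lceil\log n\rceil$ rounds, $M$ has at most one vertex. Branching on it leaves a bipartite graph. \qed
\end{proof}

\begin{lemma}\label{lem:abab}
Every $n$-vertex graph in $\CC(a\bu^kb\bu^ka\bu^kb)$ belongs to $\BB_d$ for some $d=O((k+\log n)\log^2 n)$.
\end{lemma}
\begin{proof}
Graphs with at most three vertices are in $\BB_1$, so let $n\ge4$. Place the vertices around a circle according to an ordering that avoids the pattern.

\begin{claim}
Let $A,B,C,D$ be disjoint arcs in this cyclic order. At cost $4k+2\log n$ we can reach a graph with no $A$--$C$ edge or no $B$--$D$ edge.
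\end{claim}

To see this, scan each of the four arcs in the direction of the ordering. Suppose that a surviving $A$--$C$ edge and a surviving $B$--$D$ edge do not touch. Their ends alternate around the circle, and each of the four gaps between consecutive ends contains $k$ taken vertices. Opening the circle at the start of the ordering leaves three of the gaps intact, which gives the forbidden pattern. So Observation~\ref{obs:touch} applies, and the claim follows.

Now divide the circle into four arcs with at least $\lfloor n/4\rfloor$ vertices each, and apply the claim. In each outcome we can name the arcs $L,S,R,T$, in cyclic order, so that there is no $L$--$R$ edge. We keep this property while shrinking $S$ and $T$.

While $S$ has at least two surviving vertices, divide them into halves $S_1,S_2$, with $S_1$ next to $L$, and apply the claim to $L,S_1,S_2,R$. If no $L$--$S_2$ edge remains, move $S_2$ into $R$. Otherwise no $S_1$--$R$ edge remains, and we move $S_1$ into $L$. Treat $T$ in the same way, with the roles of $L$ and $R$ exchanged. After at most $2\lceil\log n\rceil$ rounds, $S\cup T$ has at most two vertices, and we branch on them.

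The total cost is $O((k+\log n)\log n)$. Every remaining component lies within the final $L$ or the final $R$. The final $L$ is disjoint from the initial $R$, and vice versa. So every component has at most $n-\lfloor n/4\rfloor\le 6n/7$ vertices. The classes $\BB_d$ are closed under disjoint unions, so we may treat each component recursively. The recursion has depth $O(\log n)$. \qed
\end{proof}

\begin{theorem}\label{thm:dich}
Let $F$ be a fixed pattern.
\begin{enumerate}
\item If $F$ is of the first kind, then $\CC(F)$ has a robust polynomial time algorithm.
\item If $F$ is of the second kind, then $\CC(F)$ has a robust algorithm running in time $n^{O(\log^3n)}$.
\item Otherwise maximum weight independent set is NP-hard on $\CC(F)$, even when an $F$-free ordering is given.
\end{enumerate}
\end{theorem}
\begin{proof}
The third statement is part of Lemma~\ref{lem:bpr}. For the other two, Lemma~\ref{lem:pad} lets us ignore isolated vertices at the two ends of a pattern.

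The pattern $a\bu^ka$ is covered by Theorem~\ref{thm:main}. The three-vertex path defines the comparability graphs if its centre is placed in the middle, and the chordal graphs otherwise. Both classes can be recognized in polynomial time and consist of perfect graphs~\cite{golumbic}, in which a maximum weight independent set can be found in polynomial time~\cite{gls}. This proves the first statement. The second follows from Lemmas~\ref{lem:depth}, \ref{lem:aabb} and~\ref{lem:abab}. \qed
\end{proof}

An \emph{outerstring graph} is an intersection graph of curves in a disk, each with an end on the boundary. Order the curves by these ends. This ordering is $abab$-free, since two paths in the disk that join alternating pairs of boundary points must meet.

\begin{corollary}
Outerstring graphs have a robust algorithm for maximum weight independent set running in time $n^{O(\log^3n)}$.
\end{corollary}

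\section{Finding an Independent Set in a Filament Graph}\label{sec:fil}

An \emph{interval filament} is a curve that joins the two ends of an interval on the $x$-axis and stays in the half-strip above that interval. \emph{Interval filament graphs} are the intersection graphs of such curves. We work with a more general notion, which is the complementary form of Gavril's mixed graphs~\cite{gavril}.

\begin{definition}[Filament graph]
Let $\Gamma$ be a graph on $V(H)$ with $E(H)\subseteq E(\Gamma)$. We call $H$ a \emph{filament graph over $\Gamma$} if there is a strict partial order $\prec$ on $V(H)$ such that
\begin{enumerate}
\item distinct vertices $u,v$ are comparable if and only if $uv\in E(\Gamma)\setminus E(H)$;
\item $u\prec v$ implies $N_\Gamma[u]\subseteq N_\Gamma[v]$.
\end{enumerate}
\end{definition}

Taking $\Gamma$ complete gives the complements of the $2$-C-E graphs. An interval filament graph is a filament graph over the intersection graph of its intervals, where $u\prec v$ means that the curve $u$ lies under the curve $v$~\cite{gavril}.

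An independent set $X$ of $\Gamma$ is \emph{asteroidal} if, for each $x\in X$, all vertices of $X-x$ lie in the same component of $\Gamma\setminus N_\Gamma[x]$. The \emph{asteroidal number} of $\Gamma$ is the largest size of such a set. It is at most $2$ for interval graphs~\cite{lb}. Our algorithm receives $H$ and a bound $r\ge1$ on this number. It receives neither $\Gamma$ nor $\prec$.
\medskip

\noindent\textbf{The Algorithm.} Replace the weight $w$ of the $i$th vertex by $2^nw+2^{i-1}$. An optimum for the new weights is optimal for the old ones. Every vertex set $D$ now has a unique maximum weight independent set $\opt(D)$.

The \emph{pieces} are $V(H)$ and the components of $V(H)\setminus N[v]$, for $v\in V(H)$. We process them by increasing size. Each piece $D$ is either \emph{solved}, which means that $\opt(D)$ has been computed, or abandoned. We reject if $V(H)$ is abandoned.

Let $D$ be the current piece and let $v\in D$. A \emph{cell} of $v$ is a component of $D\setminus N[v]$ that is a solved piece. Let $J(v)$ be the union of the sets $\opt(B)$ over the cells $B$ of $v$. Let $O(v)$ be the union of the other components of $D\setminus N[v]$. Sort $D$ as $v_1,\dots,v_m$ by non-decreasing $|O(v)|$.

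For $Q\subseteq D$, define $f(Q)$ as follows. Put $f(\emptyset)=\emptyset$. If $Q$ is disconnected, then $f(Q)$ is the union of the values of $f$ on its components. If $Q$ is connected and $v$ is its first vertex, then $f(Q)$ is the heavier of
\[ f(Q-v)\qquad\text{and}\qquad \{v\}\cup\bigl(J(v)\cap Q\bigr)\cup f\bigl(Q\cap O(v)\bigr). \]
Evaluate $f(D)$ recursively, storing all computed values. If more than $(n+1)^{r+2}$ distinct connected arguments occur, abandon $D$. Otherwise declare $D$ solved, with solution $f(D)$. The total time is $n^{O(r)}$.

The set $f(Q)$ need not be optimal for a proper subset $Q$ of $D$. Nevertheless, the following holds in every graph.

\begin{lemma}\label{lem:filsound}
We have $f(D)=\opt(D)$.
\end{lemma}
\begin{proof}
By induction, $f(Q)$ is an independent subset of $Q$. Let $I=\opt(D)$. We prove $w(f(Q))\ge w(I\cap Q)$ by induction on $|Q|$; the case $Q=D$ is the lemma.

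The step is immediate unless $Q$ is connected and its first vertex $v$ belongs to $I$. In that case $I\cap B=\opt(B)$ for every cell $B$ of $v$, since otherwise replacing $I\cap B$ by $\opt(B)$ would improve $I$. Therefore
\[ I\cap Q=\{v\}\cup\bigl(J(v)\cap Q\bigr)\cup\bigl(I\cap Q\cap O(v)\bigr), \]
and we apply the induction hypothesis to $Q\cap O(v)$. \qed
\end{proof}

The next lemma, also valid in every graph, explains the choice of the sorting order.

\begin{lemma}\label{lem:mono}
If $x$ lies in a cell of $y$, and $y\in O(x)$, then $O(y)\subsetneq O(x)$.
\end{lemma}
\begin{proof}
Let $C$ be a component of $D\setminus N[y]$ that is not a cell. As $x$ lies in another component, $C$ avoids $N[x]$. So $C$ is contained in a component $C'$ of $D\setminus N[x]$. If $C'=C$, then $C'$ is not a solved piece, and $C\subseteq O(x)$. Otherwise some vertex of $C'\setminus C$ has a neighbour in $C$. This vertex belongs to $N[y]$, so $y\in C'$, and hence $C'\subseteq O(x)$. Thus $O(y)\subseteq O(x)$. The inclusion is strict because $y\notin O(y)$. \qed
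\end{proof}

\begin{lemma}\label{lem:filcomplete}
If $H$ is a filament graph over a graph $\Gamma$ of asteroidal number at most $r$, then $V(H)$ is solved.
\end{lemma}
\begin{proof}
Suppose that $u\prec v$, and that $y\notin N[v]$ is a neighbour of $u$. Then $y\in N_\Gamma[u]\subseteq N_\Gamma[v]$, so $y$ and $v$ are comparable. If $v\prec y$, then $u\prec y$, which is impossible as $uy\in E(H)$. So $y\prec v$. It follows that the component of $V(H)\setminus N[v]$ containing $u$ consists of vertices below $v$. Call such a piece \emph{inner for $v$}.

We prove by induction on size that $V(H)$ and all inner pieces are solved. Let $D$ be one of them.

\smallskip\noindent\emph{Step 1: if $x,y\in D$ and $x\prec y$, then $x$ lies in a cell of $y$.}
Let $B$ be the inner piece for $y$ that contains $x$. We have $B\subseteq D$. This is clear if $D=V(H)$. If $D$ is inner for $z$, then $b\prec y\prec z$ for all $b\in B$, so the connected set $B$ avoids $N[z]$ and meets $D$. Thus $B$ is a component of $D\setminus N[y]$. It is smaller than $D$, so it is solved.

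\smallskip\noindent\emph{Step 2: if $i<j$ and $v_j\in O(v_i)$, then $v_iv_j\notin E(\Gamma)$.}
The two vertices are not adjacent in $H$. Step~1 excludes $v_j\prec v_i$. If $v_i\prec v_j$, then Step~1 and Lemma~\ref{lem:mono} give $|O(v_j)|<|O(v_i)|$, contrary to the sorting.

\smallskip\noindent\emph{Step 3: the arguments of $f$.}
For $0\le t\le m$ and $X\subseteq\{v_1,\dots,v_t\}$, let
\[ A(t,X)=\{v_j : j>t,\text{ and } v_j\in O(x)\text{ for all }x\in X\}. \]
By Step~2, $\Gamma$ has no edge between $X$ and $A(t,X)$. We claim that every connected argument $Q$ is a component of some $A(t,X)$, with $X$ independent in $\Gamma$. Initially $D=A(0,\emptyset)$. If $Q$ is a component of $A(t,X)$ with first vertex $v_j$, then $X+v_j$ is independent in $\Gamma$, and
\[ Q-v_j=Q\cap A(j,X),\qquad Q\cap O(v_j)=Q\cap A(j,X+v_j). \]
Both $A(j,X)$ and $A(j,X+v_j)$ are subsets of $A(t,X)$, so their intersections with $Q$ are unions of their components. The claim follows.

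\smallskip\noindent\emph{Step 4: counting.}
Fix such $Q$, $t$ and $X$. Let $Y$ be the set of vertices that have an $H$-neighbour in $Q$ and a $\Gamma$-neighbour in $X$. Let $X'$ be a minimal subset of $X$ that contains a $\Gamma$-neighbour of every vertex of $Y$.

By minimality, for each $x\in X'$ there is $y_x\in Y$ whose only $\Gamma$-neighbour in $X'$ is $x$. We have $y_x\notin X$, since $X$ is independent in $\Gamma$. For each $x\in X'$, the set
\[ Q\cup\{x',\,y_{x'} : x'\in X'-x\} \]
is connected in $\Gamma$ and avoids $N_\Gamma[x]$. So $X'$ is asteroidal, and $|X'|\le r$.

We claim that $Q$ is a component of $A(t,X')$. It is a connected subset of this set. Let $y\in A(t,X')$ have an $H$-neighbour in $Q$. Since $y$ has no $\Gamma$-neighbour in $X'$, it is not in $Y$, so it has no $\Gamma$-neighbour in $X$. Thus for every $x\in X$, the vertex $y$ lies in $D\setminus N[x]$ and has a neighbour in $Q\subseteq O(x)$. This gives $y\in O(x)$. Hence $y\in A(t,X)$, and so $y\in Q$.

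Consequently $Q$ is determined by $t$, by $X'$ and by one of its vertices. There are at most $(n+1)^{r+2}$ such choices, so $D$ is not abandoned. \qed
\end{proof}

Lemmas~\ref{lem:filsound} and~\ref{lem:filcomplete} give the result of this section.

\begin{theorem}\label{thm:fil}
Filament graphs over graphs of asteroidal number at most $r$ have a robust algorithm for maximum weight independent set running in time $n^{O(r)}$. In particular, interval filament graphs and polygon-circle graphs have a robust polynomial time algorithm.
\end{theorem}

\section{Conclusion}\label{sec:concl}

Although a $k$-C-E ordering is NP-hard to find, its existence is enough to find a maximum clique, and to certify its optimality, in time $n^{O(k)}$. The boundary order of a polygon and the model of an interval filament graph can be dispensed with in the same sense. We have not tried to optimize the exponents, and a practical algorithm for visibility graphs would be welcome.

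For patterns of the second kind our bound is only quasi-polynomial. Is there a robust polynomial time algorithm for them, or at least for outerstring graphs? Theorem~\ref{thm:fil} does not cover filament graphs over arbitrary chordal graphs, which are Gavril's subtree filament graphs. Finally, the cliques of a $k$-C-E graph are easy to count when the ordering is given. Our recurrence may produce the same clique several times, and we leave open how to count them exactly from the adjacency matrix.

\end{document}
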